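\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\Splay}{\mathit{Splay}}
\newcommand{\Semi}{\mathit{Semi}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\nil}{\emptyset}

\title{Self-Adjusting Search Trees: Splay Is Not 3-Competitive,\\ and the Access Lemma Is Not Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The splay tree is the best known self-adjusting binary search tree. By the access lemma of Sleator and Tarjan, it serves a query on $n$ keys at an amortized cost of at most $3\lg n+O(1)$. It is also conjectured to be within a constant factor of the optimal offline algorithm (OPT). Little is known about the true constant in either statement. The largest known lower bound on the competitive ratio of Splay is $2$, and the factor $3$ is known to be the best that a sum-of-logs potential can give. In this paper we prove that the competitive ratio of Splay is at least $\frac{13}{4}$, even against a static tree. We also prove that the worst-case amortized cost of Splay lies between $2\lg n-O(1)$ and $2.99\lg n+O(1)$, so the factor $3$ is not tight. For semi-splaying we determine this cost up to an additive constant: it is $2\lg n\pm O(1)$. The lower bounds use the stable sequences with which Sadeh and Kaplan froze the tree of Greedy Future. The tree of Splay cannot be frozen, but we show that it can be made to encode a frozen tree and to pay twice for each of its edges.
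\end{abstract}

\section{Introduction}
\label{sec:intro}

A binary search tree (BST) answers a query by walking from the root to the requested key, and the cost of the query is the number of nodes on this walk. If the tree never changes, then only the frequencies of the keys matter, and the best tree can be computed efficiently~\cite{Knuth}. A dynamic algorithm may also restructure the tree between queries. It pays for doing so, but it can follow patterns in the sequence that no single tree captures.

The most studied dynamic algorithm is \emph{Splay}, due to Sleator and Tarjan~\cite{ST}. It rotates each queried key to the root, two levels at a time. Its basic guarantee is the \emph{access lemma}: under any positive weights of total $W$, splaying a node whose subtree has weight $s$ takes at most $3\lg(W/s)+1$ amortized rotations. With uniform weights this gives an amortized cost of $3\lg n+O(1)$ on $n$ keys. Schoenmakers~\cite{Schoenmakers} showed that no potential in the sum-of-logs family gives a better factor than $3$. This limits a method of proof, and to our knowledge it has been open whether the algorithm itself attains the factor $3$. Sleator and Tarjan also described a variant, \emph{semi-splaying}, for which their analysis gives the factor $2$. Constants have been studied more closely for sequential access, where Kakimura and Terai~\cite{KT} place the worst case between $(4-o(1))n$ and $5.5n$ rotations.

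The \emph{dynamic optimality conjecture}~\cite{ST} asserts that Splay is within a constant factor of every BST algorithm, including one that knows the queries in advance. Tango trees~\cite{Tango} were the first to achieve a competitive ratio of $O(\lg\lg n)$. Recently Chmel et al.~\cite{Chmel} proved such a ratio for Splay, up to a factor polynomial in $\lg\lg\lg n$. For the other main candidate, \emph{Greedy Future} ($GF$), and its geometric form~\cite{Geometry}, a bound of $2^{O(\sqrt{\lg\lg n})}$ by Guo et al.~\cite{Guo} was followed by a bound of $O(\lg\lg n)$ by Lewenstein~\cite{LewUpper}.

Lower bounds have advanced only for $GF$. Sadeh and Kaplan~\cite{SK} raised its lower bound from $\frac43$ to $2$ using \emph{stable sequences}, on which $GF$ never changes a deliberately wasteful tree. Lewenstein~\cite{LewLower} then obtained $\frac94$ by recursively substituting instances into the leaves of a changing tree. Both papers quote $2$ as the known lower bound for Splay. That bound is due to Levy~\cite[Section 2.5]{Levy} (see also Levy and Tarjan~\cite[Section 3]{LT}), and comes from $O(\lg n)$ queries on a tree that is initially a path.

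\medskip
\noindent\textbf{Our Contributions:}
\begin{enumerate}
\item We raise the lower bound on the competitive ratio of Splay from $2$ to $\frac{13}{4}$ (Theorem~\ref{thm:ratio}). The bound holds from every initial tree, against a static tree, and with any additive term that is sublinear in the number of queries. Five keys suffice to exceed $2$, and $61$ keys suffice to exceed $3$.

\item We show that the factor $3$ in the access lemma is not tight: it can be replaced by $2.99$ (Theorem~\ref{thm:access}). We also show that it cannot be replaced by anything below $2$, by giving arbitrarily long sequences in which \emph{every} query costs more than $2\lg n-3$ (Theorem~\ref{thm:amortized}).

\item We determine the worst-case amortized cost of semi-splaying to be $2\lg n\pm O(1)$, so here the analysis of Sleator and Tarjan is tight. The lower bound of $\frac{13}{4}$ applies to semi-splaying as well (Theorem~\ref{thm:semi}).
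\end{enumerate}

These results do not decide the dynamic optimality conjecture, and for Splay itself they leave the leading constant of the amortized cost somewhere in $[2,2.99]$.

Our lower bounds follow the plan of Sadeh and Kaplan: make the algorithm behave like a fixed tree in which only leaves are queried, and compare it with a tree in which those leaves are promoted. The sequences, the recursive tree $F_r$ and its promotion are theirs. The obstacle is that Splay moves every queried key to the root, so its tree does not stay fixed. The new ingredient is an encoding of the fixed tree in which each edge is replaced by two, and which splaying preserves (Lemma~\ref{lem:invariant}). The encoding is reminiscent of the binomial trees that make path reversal expensive, see Ginat, Sleator and Tarjan~\cite{GST}. The upper bound asks the converse question of which steps \emph{cannot} be repeated forever. We show that a run of steps on which the classical analysis is nearly exact leaves behind nodes on which it later has slack.

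\section{Model}
\label{sec:model}

The keys are $[n]=\{1,\ldots,n\}$, the initial tree is $T_0$, and the queries are $X=[x_1,\ldots,x_m]$. The tree after $t$ queries is $T_t$, and $\lg$ is the logarithm to base two. We write $v(L,R)$ for the tree with root $v$, left subtree $L$ and right subtree $R$, and $\nil$ for the empty tree. The depth $d_T(v)$ of a node is its number of proper ancestors, and $d(T)$ is the largest depth in $T$.

\begin{definition}[Cost]
\label{def:cost}
To serve $x_t$, an algorithm $A$ touches a connected set of nodes of $T_{t-1}$ that contains the root and $x_t$. It may rearrange these nodes into any BST, leaving the subtrees that hang from them intact. It pays the number of touched nodes. The total payment is $\cost(A,X,T_0)$. We denote by $\OPT$ an algorithm that minimizes this payment, given $X$ and $T_0$.
\end{definition}

\begin{definition}[Competitiveness]
\label{def:competitive}
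An algorithm $A$ is \emph{$c$-competitive} if there is a function $f$, with $f(n,m)=o(m)$ for every fixed $n$, such that $\cost(A,X,T_0)\le c\cdot\cost(\OPT,X,T_0)+f(n,m)$ for all $n$, $T_0$ and $X\in[n]^m$.
\end{definition}

\begin{definition}[Worst-Case Amortized Cost]
\label{def:amortized}
For an algorithm $A$ let
\[
\mu_A(n)=\limsup_{m\to\infty}\ \max_{T_0,\ X\in[n]^m}\frac{\cost(A,X,T_0)}{m}.
\]
\end{definition}

Our lower bounds compare Splay with an algorithm that builds one tree at cost $O(n)$ and then keeps it. They therefore also hold in the model of Sleator and Tarjan~\cite{ST}, where one pays for the search path and for each rotation, and in that of Sadeh and Kaplan~\cite{SK}.\footnote{Levy and Tarjan~\cite{LT} require every algorithm to move the queried key to the root. This changes $\OPT$ by a constant factor, and we do not claim the constant $\frac{13}{4}$ under that convention.}

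We end this section with the two algorithms. Both touch only the search path, so both pay $d_{T_{t-1}}(x_t)+1$ for the query $x_t$.

\begin{definition}[Splay and Semi-Splay~\cite{ST}]
\label{def:splay}
Let $x$ be the queried node. As long as $x$ has a parent $p$ and a grandparent $g$, $\Splay$ applies one of the following \emph{double steps}, or its mirror image, to the subtree of $g$:
\begin{align}
\text{zig-zig:}\quad & g\big(p(x(A,B),C),\,D\big)\ \longrightarrow\ x\big(A,\,p(B,g(C,D))\big), \label{eq:zigzig}\\
\text{zig-zag:}\quad & g\big(p(C,x(A,B)),\,D\big)\ \longrightarrow\ x\big(p(C,A),\,g(B,D)\big). \label{eq:zigzag}
\end{align}
If $x$ ends up as a child of the root, a final \emph{zig} step rotates it over the root. We call \eqref{eq:zigzig} a \emph{left} zig-zig and its mirror image a \emph{right} zig-zig.

The semi-splaying algorithm $\Semi$ differs only in the zig-zig case. There it produces $p\big(x(A,B),\,g(C,D)\big)$ and continues with $p$ in the role of $x$.
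\end{definition}

If an empty subtree is replaced by a subtree of keys that are never queried, then this subtree never meets a search path. The costs of $\Splay$, of $\Semi$ and of a static tree are unaffected. Hence a construction on $n'$ keys extends to any $n\ge n'$ keys.

\section{Stable Sequences and Lower Bounds}
\label{sec:lower}

In this section we describe a family of sequences on which the cost of Splay can be computed exactly, and we derive our lower bounds from it. We first state the results.

\begin{theorem}
\label{thm:ratio}
If $\Splay$ is $c$-competitive, then $c\ge\frac{13}{4}$.
\end{theorem}

\begin{theorem}
\label{thm:amortized}
For every $n\ge1$ we have $\ 2\lg n-3\le\mu_{\Splay}(n)\le2.99\lg(n+1)$.
\end{theorem}

\begin{theorem}
\label{thm:semi}
For every $n\ge1$ we have $\ 2\lg n-5\le\mu_{\Semi}(n)\le2\lg(n+1)$. Moreover, if $\Semi$ is $c$-competitive, then $c\ge\frac{13}{4}$.
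\end{theorem}

The upper bound of Theorem~\ref{thm:amortized} is the subject of Section~\ref{sec:upper}, and Theorem~\ref{thm:semi} is proven in Appendix~\ref{app:proofs}. In the main text we choose the initial tree. Appendix~\ref{app:initial} shows that for Splay this choice is immaterial.

\subsection{Maintaining a Static Skeleton for \emph{Splay}}
\label{sec:skeleton}

We begin with the sequences. They are the strongly-stable sequences of~\cite{SK}, which we describe by marking at each inner node the child that was visited last.

\begin{definition}[Skeleton and Strongly-Stable Sequence]
\label{def:skeleton}
A \emph{skeleton} is a BST $K$ in which every inner node has two children. We call its inner nodes \emph{separators}. A \emph{state} $\pi$ marks one child of each separator. Let $\nxt(K,\pi)$ be the leaf that we reach from the root by always moving to the unmarked child. The successor state $\pi^+$ is obtained by switching the mark at every separator on the path to this leaf. The \emph{strongly-stable sequence} of $(K,\pi)$ is
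\[
\nxt(K,\pi),\ \nxt(K,\pi^+),\ \nxt(K,\pi^{++}),\ \ldots
\]
Its first $2^{d(K)}$ queries form a \emph{period}.
\end{definition}

Thus only leaves are queried, and the queries below any separator alternate between its two sides.

\begin{lemma}[see~\cite{SK}]
\label{lem:period}
After one period the state is $\pi$ again, and each leaf $y$ is queried in a fraction $2^{-d_K(y)}$ of the period.
\end{lemma}

\begin{proof}
We show by induction on $j$ that a node of depth $j$ is on the path to the queried leaf exactly $2^{d(K)-j}$ times. This is clear for the root. A separator has depth $j<d(K)$, so it is visited an even number of times. Its visits alternate between its children. Hence each child gets half of them, and the mark returns to its place.
\end{proof}

We denote the average depth of a queried leaf by
\[
H(K)=\sum_{\text{leaf }y}d_K(y)\,2^{-d_K(y)}.
\]
By Lemma~\ref{lem:period}, this is also the entropy of the query frequencies.

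Next we define the tree that Splay holds in a given state. The idea is that every subtree of the skeleton has its most recently queried leaf on top, and the separator sits directly under that leaf.

\begin{definition}[Splayed Form]
\label{def:form}
The \emph{splayed form} $S(K,\pi)$ is defined recursively. If $K$ is a single node, then $S(K,\pi)=K$. Otherwise let $K=s(K_0,K_1)$, and let $S_0$ and $S_1$ be the splayed forms of $K_0$ and $K_1$ under the restrictions of $\pi$. Then
\[
S(K,\pi)=
\begin{cases}
x\big(L,\ s(R,S_1)\big) & \text{if $s$ marks its left child and } S_0=x(L,R),\\[2pt]
x\big(s(S_0,L),\ R\big) & \text{if $s$ marks its right child and } S_1=x(L,R).
\end{cases}
\]
\end{definition}

In both cases the symmetric order is that of $S_0$, then $s$, then that of $S_1$. So $S(K,\pi)$ is a BST on the keys of $K$.

\begin{lemma}
\label{lem:invariant}
Let $y=\nxt(K,\pi)$. The depth of $y$ in $S(K,\pi)$ is $2d_K(y)$. Splaying $y$ uses only zig-zig steps, and transforms $S(K,\pi)$ into $S(K,\pi^+)$.
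\end{lemma}

\begin{proof}
We use induction on the size of $K$. There is nothing to prove for a single node. Let $K=s(K_0,K_1)$, and assume by symmetry that $s$ marks its left child. Then
\[
S(K,\pi)=x\big(L,\ s(R,S_1)\big),\qquad\text{where } S_0=x(L,R),
\]
and $y$ is the next leaf of $K_1$. The root of $S_1$ has depth $2$, and by induction $y$ has depth $2(d_K(y)-1)$ within $S_1$. This gives the claimed depth.

The depth of $y$ within $S_1$ is even. Therefore the first steps of the splay are exactly those of splaying $y$ in $S_1$ alone, with no zig step among them. By induction they are zig-zig steps, and they turn $S_1$ into $S_1^+$, the splayed form of $K_1$ under $\pi^+$. Write $S_1^+=y(L',R')$. The whole tree is now $x\big(L,\,s(R,\,y(L',R'))\big)$, and one right zig-zig remains. Its result is
\[
y\big(s(x(L,R),\,L'),\ R'\big)=y\big(s(S_0,L'),\ R'\big).
\]
In $\pi^+$ the separator $s$ marks its right child, and the marks in $K_0$ are unchanged. So this tree is $S(K,\pi^+)$.
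\end{proof}

\begin{corollary}
\label{cor:cost}
Let $X$ be the first $m$ queries of the strongly-stable sequence of $(K,\pi)$, and let $T_0=S(K,\pi)$. Then $\Splay$ pays $2d_K(x_t)+1$ for each query $x_t$. If $X$ consists of whole periods, then $\cost(\Splay,X,T_0)=(2H(K)+1)\,m$.
\end{corollary}

For comparison, $GF$ pays $H(K)+1$ per query on the same sequence when it starts from $K$~\cite{SK}.

\begin{example}
\label{ex:five}
Let $K=2(1,4(3,5))$, with both separators marking their left children. The period is $[5,1,3,1]$, and the splayed form is the path $1,2,3,4,5$ rooted at $1$. The trees after the first three queries are
\[
5\big(2(1,4(3,\nil)),\nil\big),\qquad
1\big(\nil,2(\nil,5(4(3,\nil),\nil))\big),\qquad
3\big(2(1,\nil),4(\nil,5)\big),
\]
and the fourth query restores the path. Splay pays $5+3+5+3=16$ per period. A static tree with root $3$ and children $1$ and $5$ pays $7$. The ratio $\frac{16}{7}$ is already larger than $2$.
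\end{example}

\subsection{Promotions and Recursive Trees}
\label{sec:promotions}

Splay keeps paying for the separators although they are never queried. A static tree can put them at the bottom and promote queried keys into their places, as in Example~\ref{ex:five}. To repeat this saving at many levels we use the recursive tree of Sadeh and Kaplan.

\begin{definition}[The Trees $F_r$ and $P_r$~\cite{SK}]
\label{def:F}
The skeleton $F_0$ is a single node, and
\[
F_r=s_1\big(F',\ s_2(b,F'')\big),
\]
where $b$ is a leaf and $F',F''$ are copies of $F_{r-1}$. The \emph{promoted tree} $P_r$ is a BST on the leaves of $F_r$. We set $P_0=F_0$ and $P_r=b(P',P'')$, where $P'$ and $P''$ are the promoted trees of $F'$ and $F''$. To obtain a BST on all the keys, we finally insert the separators in place of empty subtrees of $P_r$.
\end{definition}

The skeleton of Example~\ref{ex:five} is $F_1$. The following calculation appears in~\cite{SK} in an equivalent form, and we repeat it for completeness.

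\begin{lemma}
\label{lem:F}
Let $q=(3/4)^r$. The skeleton $F_r$ has $2^{r+2}-3$ nodes, and $H(F_r)=6-6q$. The static tree $P_r$ serves a period of a strongly-stable sequence of $F_r$ at an average cost of $4-3q$.
\end{lemma}

\begin{proof}
The number of nodes satisfies $n_0=1$ and $n_r=2n_{r-1}+3$, which gives the first claim. By Lemma~\ref{lem:period}, the parts $F'$, $b$ and $F''$ receive fractions $\frac12$, $\frac14$ and $\frac14$ of the queries. Within $F'$ and $F''$ the relative frequencies are those of $F_{r-1}$. Let $H_r=H(F_r)$, and let $c_r$ be the average cost of $P_r$. Then $H_0=0$, $c_0=1$, and
\[
H_r=\tfrac12(1+H_{r-1})+\tfrac14\cdot2+\tfrac14(2+H_{r-1})=\tfrac32+\tfrac34H_{r-1},
\qquad
c_r=1+\tfrac34c_{r-1}.
\]
The solutions are $H_r=6-6q$ and $c_r=4-3q$.
\end{proof}

\subsection{Multiplicative Lower Bound for \emph{Splay}}
\label{sec:multiplicative}

We now combine the two costs. As $r$ grows, the average cost of Splay on $F_r$ tends to $13$, while that of the promoted tree stays below $4$.

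\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $0<c<\frac{13}{4}$. Choose $r$ so large that, with $q=(3/4)^r$,
\[
\epsilon\equiv(13-12q)-c\,(4-3q)>0.
\]
Let $n=2^{r+2}-3$, fix a state $\pi$ of $F_r$, and let $T_0=S(F_r,\pi)$. Let $X$ consist of any number of periods of the strongly-stable sequence, and let $m$ be its length. By Corollary~\ref{cor:cost} and Lemma~\ref{lem:F},
\[
\cost(\Splay,X,T_0)=(13-12q)\,m.
\]
An offline algorithm can touch all the nodes at the first query, build $P_r$, and keep it. Hence $\cost(\OPT,X,T_0)\le(4-3q)m+n$. It follows that
\[
\cost(\Splay,X,T_0)-c\cdot\cost(\OPT,X,T_0)\ge\epsilon m-cn.
\]
Here $n$ and $\epsilon$ are fixed and $m$ is arbitrarily large, so the difference is not $o(m)$.
\end{proof}

The ratio $\frac{13-12q}{4-3q}$ equals $\frac{13}{4}-O(n^{-0.41})$. For $r=4$ we have $n=61$, and the ratio is $\frac{2356}{781}>3$.

It is natural to ask whether another skeleton would do much better. The next theorem, proven in Appendix~\ref{app:proofs}, shows that there is little room.

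\begin{theorem}
\label{thm:limit}
Let $X$ consist of whole periods of the strongly-stable sequence of $(K,\pi)$, and let $T_0=S(K,\pi)$.
\begin{enumerate}
\item As the number of periods grows, the ratio $\cost(\Splay,X,T_0)/\cost(\OPT,X,T_0)$ has limit superior less than $4$. For $K=F_r$ it converges to $\frac{13-12q}{4-3q}$, where $q=(3/4)^r$.
\item $\cost(\Splay,X,T_0)$ is less than $\frac{10}{3}$ times the cost of any static tree on $X$.
\end{enumerate}
\end{theorem}

\subsection{Amortized Lower Bound for \emph{Splay}}
\label{sec:amortizedlower}

To make the cost large as a function of $n$ we use a balanced skeleton. Its strongly-stable sequence is the bit-reversal order of the leaves, known from Wilber's work~\cite{Wilber}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:amortized}]
Let $h=\floor{\lg(n+1)}-1$, and let $K$ be the skeleton with $2^h$ leaves, all at depth $h$. It has $2^{h+1}-1\le n$ nodes. Start from a splayed form of $K$, with the remaining keys in place of its rightmost empty subtree. By Corollary~\ref{cor:cost}, every query of the strongly-stable sequence costs $2h+1>2\lg n-3$.
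\end{proof}

\section{Unstable Steps and an Upper Bound}
\label{sec:upper}

In this section we improve the factor $3$ of the access lemma. It is convenient to put the weights on the $n+1$ \emph{gaps} of the tree, that is, on its empty subtrees. Rotations preserve the gaps and their order. Fix positive gap weights of total $W$. The \emph{weight} of a subtree is the total weight of its gaps, and $s(v)$ is the weight of the subtree rooted at $v$. Thus $s(v)$ is the sum of the weights of the two subtrees of $v$. The classical potential is $\Phi=\sum_v\lg s(v)$.

\begin{theorem}
\label{thm:access}
For any positive gap weights there is a function $\Psi$, from BSTs on $[n]$ to $\{0,\ldots,n\}$, with the following property. Let $\Phi^*=\Phi-0.016\,\Psi$. If splaying $x$ transforms $T$ into $T'$, then
\[
d_T(x)+\Phi^*(T')-\Phi^*(T)\ \le\ 2.99\lg\frac{W}{s(x)}+1.2,
\]
where $s(x)$ is measured in $T$.
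\end{theorem}

We first identify the steps on which the classical analysis has almost no slack. We then define $\Psi$ so that a run of such zig-zig steps increases it, while only steps with noticeable slack can decrease it by much.

\subsection{Tight and Loose Steps}
\label{sec:tight}

Consider one double step, in the notation of \eqref{eq:zigzig} and \eqref{eq:zigzag}. Scale the weights so that $s(g)=1$ before the step, and let $A,B,C,D$ also denote the weights of the four subtrees. Set
\[
\alpha=A+B,\qquad \beta=A+B+C,\qquad \lambda=\lg\frac1\alpha .
\]
Before the step, the nodes $x,p,g$ have weights $\alpha,\beta,1$. After a zig-zig they have weights $1,\ 1-A,\ 1-\alpha$. After a zig-zag they have weights $1,\ \gamma,\ 1-\gamma$, where $\gamma=A+C$.

Let $\Delta\Phi$ be the change of $\Phi$ in the step, and define its \emph{slack} by
\[
\sigma=3\lambda-2-\Delta\Phi .
\]
Substituting the weights above gives
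\begin{equation}
\label{eq:slack}
2^{-\sigma}=
\begin{cases}
4\alpha(1-\alpha)\cdot\dfrac{\alpha}{\beta}\cdot(1-A) & \text{for a zig-zig},\\[10pt]
4\gamma(1-\gamma)\cdot\dfrac{\alpha}{\beta}\cdot\alpha & \text{for a zig-zag}.
\end{cases}
\end{equation}
In each line the three factors lie in $(0,1]$, so $\sigma\ge0$. This is the classical analysis.

\begin{definition}[Tight Step]
A double step is \emph{tight} if $2^{-\sigma}>\frac89$, and \emph{loose} otherwise. Its \emph{kind} is one of: left zig-zig, right zig-zig, zig-zag.
\end{definition}

\begin{lemma}
\label{lem:tight}
Every tight step has $\alpha/\beta>\frac89$. In addition:
\begin{enumerate}
\item A tight zig-zig has $\frac13<\alpha<\frac23$, $\ A<\frac19$, $\ C<\frac14(1-\alpha)$ and $D>\frac13$.
\item A tight zig-zag has $\frac13<\gamma<\frac23$ and $C+D<\frac19$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the three factors in \eqref{eq:slack} exceeds $\frac89$, and $4u(1-u)>\frac89$ holds exactly when $\frac13<u<\frac23$. This proves everything except the bounds on $C$ and $D$ for a zig-zig. For these, $C=\beta-\alpha<\frac{\alpha}{8}<\frac14(1-\alpha)$. Also, the product of the first two factors exceeds $\frac89$, so
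\[
\beta<\tfrac92\,\alpha^2(1-\alpha)\le\tfrac92\cdot\tfrac4{27}=\tfrac23,
\]
and $D=1-\beta>\frac13$.
\end{proof}

\begin{lemma}
\label{lem:kind}
Two consecutive tight steps of the same splay have the same kind.
\end{lemma}

\begin{proof}
Let $\rho$ be the fraction of $s(x)$ that lies in the left subtree of $x$. By Lemma~\ref{lem:tight}, $\rho$ is in the following ranges immediately before and after a tight step.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
 & left zig-zig & zig-zag & right zig-zig\\ \hline
before & $(0,\frac13)$ & $(\frac29,\frac79)$ & $(\frac23,1)$\\
after & $(0,\frac19)$ & $(\frac13,\frac23)$ & $(\frac89,1)$
\end{tabular}
\end{center}
Indeed, for a left zig-zig $\rho=A/\alpha$ before the step and $\rho=A$ after it. For a zig-zag, $A=\gamma-C>\frac29$ and $B=1-\gamma-D>\frac29$ before the step, and $\rho\in\{\gamma,1-\gamma\}$ after it. Each range in the second row intersects only the range of the first row that is in the same column.
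\end{proof}

\subsection{Traps}
\label{sec:traps}

A run of tight left zig-zigs builds a chain of left children, each of which splits its weight fairly evenly. A later splay cannot pass through such a node with tight steps alone. The following definition captures this in a form that survives while the node is off the search path.

\begin{definition}[Trap]
\label{def:trap}
A node $v$ is \emph{balanced} if each of its two subtrees has weight at most $\frac89s(v)$. A node $v$ with parent $u$ is \emph{light} if $s(v)\le\frac13s(u)$. A non-root node $v$ is a \emph{left trap} if
\begin{enumerate}
\item[(i)] $v$ is balanced and has a balanced left child, and
\item[(ii)] $v$ is a left child, or $v$ is light.
\end{enumerate}
A \emph{right trap} is defined symmetrically. We denote by $\Psi(T)$ the number of nodes of $T$ that are traps of at least one of the two types.
\end{definition}

For the rest of the section fix a splay of $x$ that transforms $T$ into $T'$. Number its double steps $1,\ldots,k$ in order, and let $p_j$ and $g_j$ be the parent and the grandparent in step $j$. Let $\ell$ be the number of loose steps and $z$ the number of tight zig-zig steps.

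We use two simple facts. First, the steps before step $j$ do not change the weights of $p_j$ and $g_j$, or the weights of their left and right subtrees. So Lemma~\ref{lem:tight} describes these nodes in $T$. Second, after step $j$ both $p_j$ and $g_j$ are below $x$, so the subtrees rooted at them do not change again.

\begin{lemma}
\label{lem:create}
At least $z-2\ell-2$ nodes of the search path are traps in $T'$.
\end{lemma}

\begin{proof}
Consider a tight left zig-zig, say step $i$. After it, $p_i$ has weight $1-A>\frac89$, and its subtrees have weights $B<\frac23$ and $1-\alpha<\frac23$. So $p_i$ is balanced. At that moment $p_i$ is the right child of $x$. If step $i+1$ is also a left zig-zig, it makes $p_i$ the left child of $p_{i+1}$.

Hence, if steps $j-1$, $j$ and $j+1$ are tight left zig-zigs, then $p_j$ is a left trap in $T'$. The same holds for right zig-zigs and right traps. The tight steps form at most $\ell+1$ maximal runs, and by Lemma~\ref{lem:kind} each run has a single kind. In a run of zig-zigs, every step except the first and the last yields a trap.
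\end{proof}

\begin{lemma}
\label{lem:onpath}
At most $3\ell+2$ nodes of the search path are traps in $T$.
\end{lemma}

\begin{proof}
The root is not a trap. So a trap $v\ne x$ on the path is $p_j$ or $g_j$ for some $j$. The loose steps account for at most $2\ell$ such nodes.

Suppose that step $j$ is tight. Then $p_j$ is not balanced, because $\alpha/\beta>\frac89$. So $v=g_j$. The step is not a zig-zag, since otherwise $\beta\ge\alpha>\frac89$ and $g_j$ would not be balanced. By symmetry assume that $v$ is a left trap. Its left child is balanced, so $p_j$ is its right child, and step $j$ is a right zig-zig.

If step $j+1$ exists and is tight, then it is a right zig-zig by Lemma~\ref{lem:kind}. In that case $v$ is the right child of $p_{j+1}$ in $T$, and $s(v)>\frac89s(p_{j+1})$. This contradicts condition~(ii). Therefore $j=k$ or step $j+1$ is loose, which accounts for at most $\ell+1$ nodes. Adding $x$ gives the bound.
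\end{proof}

\begin{lemma}
\label{lem:offpath}
At most $2\ell+3$ nodes outside the search path are traps in $T$ but not in $T'$.
\end{lemma}

\begin{proof}
Let $v$ be a trap of $T$ outside the path. Its subtree does not change, so condition~(i) is preserved. Condition~(ii) is preserved too, unless the parent of $v$ is on the path.

So let $v$ be the root of a subtree that hangs from the path. At most two such nodes are children of $x$. At most one hangs from the root in a final zig step. At most $2\ell$ are roots of the subtrees $C$ and $D$ of loose steps. We show that all the others, which are roots of $C$ or $D$ in a tight step, remain traps. We apply Lemma~\ref{lem:tight} in each case.
\begin{itemize}
\item In a zig-zag, $C$ and $D$ have weight less than $\frac19$. After the step their parents have weight more than $\frac13$. So $v$ is light in $T'$.
\item In a zig-zig, the new parent of $C$ has weight $1-\alpha>4C$. So the root of $C$ is light in $T'$.
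\item In a zig-zig, $D>\frac13$, so the root of $D$ is not light in $T$. It therefore satisfies (ii) because of the side on which it hangs. It remains a child of $g$ on that same side. \qedhere
\end{itemize}
\end{proof}

\begin{corollary}
\label{cor:psi}
$\Psi(T')-\Psi(T)\ge z-7\ell-7$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:onpath} and~\ref{lem:offpath}, $T'$ has at least $\Psi(T)-5\ell-5$ traps outside the search path. By Lemma~\ref{lem:create} it has at least $z-2\ell-2$ more on it.
\end{proof}

\subsection{Improved Access Lemma for \emph{Splay}}
\label{sec:accessproof}

\begin{proof}[Proof of Theorem~\ref{thm:access}]
Let $\Lambda$ and $\Sigma$ be the sums of $\lambda$ and of $\sigma$ over the double steps, and let $\Delta\Psi=\Psi(T')-\Psi(T)$. We first show that $\Sigma$ is a constant fraction of $\Lambda$, up to the change in $\Psi$.

By \eqref{eq:slack}, a zig-zag has $2^{-\sigma}\le\alpha$, so $\lambda\le\sigma$. A zig-zig has $2^{-\sigma}\le4\alpha$, so $\lambda\le\sigma+2$, and we use this bound for the loose ones. A tight zig-zig has $\lambda<\lg3<1.6$ by Lemma~\ref{lem:tight}. Summing, and then applying Corollary~\ref{cor:psi},
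\[
\Lambda\ \le\ \Sigma+2\ell+1.6\,z\ \le\ \Sigma+13.2\,\ell+1.6\,\Delta\Psi+11.2 .
\]
Every step has nonnegative slack, and a loose step has slack at least $\lg\frac98>\frac16$. So $\ell\le6\Sigma$, and $\Sigma+13.2\,\ell\le80.2\,\Sigma\le100\,\Sigma$. Therefore
\begin{equation}
\label{eq:sigma}
\Sigma\ \ge\ 0.01\,\Lambda-0.016\,\Delta\Psi-0.112 .
\end{equation}

Let $s'$ be the weight of $x$ after the double steps, and let $\lambda_0=\lg(W/s')\ge0$. The values $\lambda$ telescope, so $\Lambda+\lambda_0=\lg(W/s(x))$. By the definition of slack, the double steps change $\Phi$ by $3\Lambda-2k-\Sigma$. A final zig replaces the weights $s'$ and $W$ of two nodes by $W$ and a weight below $W$, so it increases $\Phi$ by at most $\lambda_0$. Since $d_T(x)\le2k+1$, we get from \eqref{eq:sigma} that
\begin{align*}
d_T(x)+\Phi(T')-\Phi(T)&\le3\Lambda-\Sigma+\lambda_0+1\\
&\le2.99\,(\Lambda+\lambda_0)+0.016\,\Delta\Psi+1.112 .
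\end{align*}
Moving $0.016\,\Delta\Psi$ to the left-hand side proves the theorem.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:amortized}]
Give every gap weight $1$. Then $W=n+1$ and $s(v)\ge2$ for all $v$, so $0\le\Phi^*\le n\lg(n+1)$. By Theorem~\ref{thm:access}, the cost $d_T(x)+1$ of a query plus the change in $\Phi^*$ is at most $2.99\lg\frac{n+1}{2}+2.2<2.99\lg(n+1)$. Summing over the queries,
\[
\cost(\Splay,X,T_0)\le2.99\,m\lg(n+1)+n\lg(n+1). \qedhere
\]
\end{proof}

\begin{remark}
\label{rem:entropy}
Suppose that each key $i$ is queried $m_i\ge1$ times, and let $H=\sum_i\frac{m_i}{m}\lg\frac{m}{m_i}$. Give the gap to the right of $i$ weight $m_i$, and the leftmost gap weight $1$. The subtree of $i$ contains the gap to its right, so $s(i)\ge m_i$. The same summation then bounds the cost of Splay by $(2.99H+O(1))\,m+n\lg(m+1)$. There is no conflict with Theorem~\ref{thm:ratio}, because a static tree that keeps queried keys in inner nodes can pay less than the entropy. On $F_r$ the entropy tends to $6$, while $P_r$ pays less than $4$.
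\end{remark}

\section{Conclusions and Open Questions}
\label{sec:conclusions}

We showed that strongly-stable sequences, which were designed to stop $GF$ from restructuring, also determine the behavior of Splay exactly. Splay then pays two nodes for every edge of a static skeleton. This gave a lower bound of $\frac{13}{4}$ on its competitive ratio, and a lower bound of $2\lg n-O(1)$ on its amortized cost. For semi-splaying the second bound matches the upper bound. For Splay we showed that the classical upper bound is not attained.

The clearest remaining question is the leading constant of $\mu_{\Splay}(n)$. We did not optimize the value $2.99$, and a finer measure of slack than the division into tight and loose steps may well lower it. We do not know any family of sequences on which the leading constant exceeds $2$.

For the competitive ratio, Theorem~\ref{thm:limit} shows that our sequences cannot go beyond $4$, or beyond $\frac{10}{3}$ against a static tree. In our construction the separators are never queried and keep their roles forever. A larger bound may require sequences in which old queries become the separators of later ones. It would also be interesting to know the best lower bound under the convention of~\cite{LT}, in which $\OPT$ too must move every queried key to the root.

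\appendix
\section{Appendix: Deferred Proofs and Discussions}

\subsection{Enforcing the Initial Tree for \emph{Splay}}
\label{app:initial}

The lower bounds of Section~\ref{sec:lower} start from a splayed form. The following result of Levy and Tarjan lets us start anywhere.

\begin{theorem}[{\cite[Theorem 3.4]{LT}}]
\label{thm:LT}
Let $T$ and $T'$ be BSTs on the same $n\ge4$ keys. There is a sequence of queries that takes $\Splay$ from $T$ to $T'$ at total cost $O(n)$.
\end{theorem}

Given any $T_0$, put in front of $X$ the sequence that takes Splay from $T_0$ to the required tree. This prefix has $O(n)$ queries. Splay does not look ahead, so it then serves $X$ exactly as before. The offline algorithm builds $P_r$ at the first query and pays at most $n$ for each query of the prefix. Both costs change by an amount that depends only on $n$. Hence Theorem~\ref{thm:ratio}, and for $n\ge4$ the lower bound of Theorem~\ref{thm:amortized}, hold from every initial tree.

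\subsection{Omitted Proofs}
\label{app:proofs}

We start with semi-splaying. It does not bring the queried key to the root, so the leaves can stay in place. To make each edge of the skeleton count twice, we replace every separator $s$ by two adjacent keys $s^-<s^+$.

\begin{definition}[Doubled Form]
If $K$ is a single node, then $U(K,\pi)=K$. Otherwise let $K=s(K_0,K_1)$, and let $U_0$ and $U_1$ be the doubled forms of $K_0$ and $K_1$. Then
\[
U(K,\pi)=
\begin{cases}
s^-\big(U_0,\ s^+(\nil,U_1)\big) & \text{if $s$ marks its left child},\\[2pt]
s^+\big(s^-(U_0,\nil),\ U_1\big) & \text{if $s$ marks its right child}.
\end{cases}
\]
\end{definition}

\begin{lemma}
\label{lem:semi}
The leaf $y=\nxt(K,\pi)$ has depth $2d_K(y)$ in $U(K,\pi)$. Semi-splaying $y$ uses only zig-zig steps, and transforms $U(K,\pi)$ into $U(K,\pi^+)$.
\end{lemma}

\begin{proof}
We use induction as in Lemma~\ref{lem:invariant}, and assume that $s$ marks its left child. Then $y$ lies in $U_1$, whose root has depth $2$, and the claim on the depth follows. The depth of $y$ within $U_1$ is even. So the first steps turn $U_1$ into $U_1^+$, the doubled form of $K_1$ under $\pi^+$, and end at its root. That root is the right child of $s^+$, which is the right child of $s^-$. The last step is therefore a zig-zig, and it produces $s^+\big(s^-(U_0,\nil),\,U_1^+\big)=U(K,\pi^+)$.
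\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
By Lemma~\ref{lem:semi}, Corollary~\ref{cor:cost} holds for $\Semi$ with $T_0=U(K,\pi)$. The tree $P_r$ keeps its cost when both copies of each separator are inserted at its bottom. So the proof of Theorem~\ref{thm:ratio} gives $c\ge\frac{13}{4}$.

For the lower bound on $\mu_{\Semi}(n)$, take the skeleton with $2^h$ leaves at depth $h=\floor{\lg\frac{n+2}{3}}$. Its doubled form has $3\cdot2^h-2\le n$ keys, and every query costs $2h+1>2\lg n-5$.

The upper bound is due to Sleator and Tarjan~\cite{ST}. We verify it in the notation of Section~\ref{sec:tight}. A zig-zig of $\Semi$ has $2^{\Delta\Phi}=(1-\alpha)/\beta$, and a zig-zag has $2^{\Delta\Phi}=\gamma(1-\gamma)/(\alpha\beta)$. Both are at most $1/(4\alpha^2)$, so every double step has $2+\Delta\Phi\le2\lambda$. Each step continues from the root of the subtree that it rearranged, so the values $\lambda$ telescope. Treating the zig step as in Section~\ref{sec:accessproof}, we get
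\[
d_T(x)+\Phi(T')-\Phi(T)\le2\lg\frac{W}{s(x)}+1 .
\]
With unit gap weights, the amortized cost of a query is at most $2\lg\frac{n+1}{2}+2=2\lg(n+1)$.
\end{proof}

For Theorem~\ref{thm:limit} we need Wilber's first bound~\cite{Wilber}, which we take in the form stated in the appendix of~\cite{SK}. Let all the queries of $X$ be leaves of a fixed tree $K$. For an inner node $u$ of $K$, restrict $X$ to the subtree of $u$, and let $\mathit{ALT}(u)$ count the consecutive pairs of queries that lie on different sides of $u$. Then
\begin{equation}
\label{eq:wilber}
\cost(\OPT,X,T_0)\ge m+\frac12\sum_u\mathit{ALT}(u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $H=H(K)$, and let $n$ be the number of nodes of $K$. In a strongly-stable sequence, $\mathit{ALT}(u)$ is one less than the number of queries below $u$. Summed over all separators, the latter numbers give $Hm$. So \eqref{eq:wilber} yields
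\[
\cost(\OPT,X,T_0)\ge\Big(1+\frac H2\Big)m-n
\]
from any initial tree. By Corollary~\ref{cor:cost}, the limit superior of the ratio is at most $\frac{2H+1}{1+H/2}<4$. For $K=F_r$ we have $1+\frac H2=4-3q$, which is the average cost of $P_r$. So the lower bound on $\OPT$ is attained in the limit. This proves the first part.

For the second part, let $P$ be a static tree with average cost $c$ on $X$. The value $c$ does not depend on the number of periods. Hence the last display gives $c\ge1+\frac H2$, that is, $2H+1\le4c-3$. If $c<\frac92$, this is less than $\frac{10}{3}c$.

Now suppose that $c\ge\frac92$. Assign to each node $v$ of $P$ the number $w(v)=\frac14\big(\frac38\big)^{d_P(v)}$. There are at most $2^j$ nodes of depth $j$, so these numbers sum to at most $1$. Let $f(v)$ be the query frequency of $v$. By Gibbs' inequality,
\[
H\le\sum_vf(v)\lg\frac1{w(v)}=2+(c-1)\lg\frac83\le2+1.42\,(c-1).
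\]
Therefore $2H+1\le2.84\,c+2.16\le3.32\,c<\frac{10}{3}c$.
\end{proof}

\end{document}
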